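# A short proof of Arnold's second stability theorem for semistable flows in multiply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zuo proved that a steady planar Euler flow with $-\Delta\bar\psi=g(\bar\psi)$ is nonlinearly stable in $W^{2,p}$ if $g'(\bar\psi)\ge0$ and $-\Delta-g'(\bar\psi)$ is nonnegative. We give a short direct proof of the full theorem. The tangent-line inequality for a primitive of $g$, integrated over the fluid particles, yields one inequality containing a free test function. Two choices of that function bound the velocity and the vorticity. The proof also gives a Hölder modulus of stability.

## 1. The theorem

Let $D\subset\mathbb R^2$ be a smooth bounded domain with outer boundary $\Gamma_0$ and inner boundary components $\Gamma_1,\dots,\Gamma_N$, where $N\ge0$. Unmarked integrals are over $D$, and $\|\cdot\|_p$ is the norm of $L^p(D)$. Put

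$$X=\{u\in H^1(D):\ u=0\text{ on }\Gamma_0,\ \ u\text{ is constant on each }\Gamma_i\},$$

$$Y=\Big\{u\in X\cap H^2(D):\ \int_{\Gamma_i}\partial_nu\,ds=0\ \text{ for }1\le i\le N\Big\}.$$

As in [WZ], an *Euler flow* is a classical solution of

$$\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0,\qquad \mathbf v\cdot\mathbf n|_{\partial D}=0,$$

with $\mathbf v\in C^1([0,\infty)\times\bar D)$ and $P(t)\in C^1(\bar D)$. Its stream function $\psi(t)\in C^2(\bar D)\cap X$ is defined by $\mathbf v=(\partial_2\psi,-\partial_1\psi)$. Its vorticity is $\omega=-\Delta\psi$.

**Theorem.** *Let $g\in C^1(\mathbb R)$, and let $\bar\psi\in C^2(\bar D)\cap X$ solve $-\Delta\bar\psi=g(\bar\psi)$. Suppose that $V:=g'(\bar\psi)\ge0$ on $\bar D$ and that*

$$Q(u):=\int\big(|\nabla u|^2-Vu^2\big)\ge0\qquad\text{for all }u\in Y.\tag{1}$$

*Let $1<p<\infty$ and $\alpha=\min\{1/2,1/p\}$. Then there are $\delta_0,C>0$ such that every Euler flow with stream function $\bar\psi+\varphi$ and $\|\varphi(0)\|_{W^{2,p}}\le\delta_0$ satisfies*

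$$\|\varphi(t)\|_{W^{2,p}}\le C\,\|\varphi(0)\|_{W^{2,p}}^{\alpha}\qquad\text{for all }t\ge0.\tag{2}$$

The main theorem of Wang and Zuo [WZ, Theorem 1.5] has the same hypotheses. Its conclusion is $\varepsilon$–$\delta$ stability in $W^{2,p}$, which follows at once from (2). The function $V$ may vanish, the form $Q$ may be degenerate, and the perturbation may change the circulations and the distribution of vorticity.

### Previous results

Arnold [A1, A2] proved stability in the $L^2$ norm of the vorticity when $V$ is positive and sufficiently small. Wolansky and Ghil [WG1, WG2] introduced supporting functionals and replaced smallness by spectral conditions, still assuming $\min V>0$; see also Lin [L]. Burton [B] proved that isolated local maximizers of the energy on a rearrangement class are stable.

Wang [W] combined these methods to treat $V\ge0$ and $Q\ge0$ in simply connected domains. Wang and Zuo [WZ] extended this to multiply connected domains. Later, F. Wang, G. Wang and Zuo [WWZ] obtained a related criterion with a pointwise bound on $V$ (see Section 4). The proofs in [W, WZ, WWZ] all pass through energy maximization on a rearrangement class and a Burton-type stability criterion. They give no modulus of stability.

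### What is new

The contribution is the proof, which estimates the perturbation directly. It needs no variational characterization of the steady flow, no rearrangement theory and no stability criterion. It replaces the components of [WZ] as follows.

| In [WZ] | Here |
|---|---|
| Green operator with prescribed circulations, and continuity properties of the energy | Green's formula |
| A constrained variational problem to pass from $Y$ to $X$ | Density of $Y$ in $X$ |
| Legendre transform, supporting functional, and asymptotics of an implicit multiplier | A tangent-line inequality and an explicit test function |
| Compactness in the weak closure of a rearrangement class, then stability by contradiction | A second test function in the same inequality |

To my knowledge, the estimate (2) is also new under these hypotheses. I do not claim that its exponent is optimal.

Several ideas are borrowed. Step 1 below is a form of the weak positive definiteness in [W, WZ]. As there, it rests on the constant sign of a ground state, and it is proved here in full. Transporting the steady vorticity by the perturbed flow is Burton's device of "followers" [B]. The tangent-line inequality expresses the convexity behind the supporting functionals of [WG1, WG2]. The second test function is the usual one for showing that a Lipschitz gradient is dual to strong convexity.

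## 2. Textbook facts

We use only the following standard results.

**(a) Conservation laws** [MB, Chapter 1; MP, Chapter 1]. For an Euler flow, $\|\nabla\psi\|_2^2$ and the fluxes $\int_{\Gamma_i}\partial_n\psi\,ds$, $0\le i\le N$, do not depend on $t$. The particle maps $\Phi_t$ are area-preserving diffeomorphisms of $\bar D$, and $\omega(t)\circ\Phi_t=\omega(0)$.

**(b) The Poincaré, Rellich, trace and Sobolev theorems.** In particular, $X$ is a Hilbert space with norm $\|\nabla u\|_2$, compactly embedded in $L^2(D)$, and $W^{2,p}(D)\hookrightarrow C(\bar D)$. If $u\in X$, then $u^\pm=\max\{\pm u,0\}\in X$, and the boundary values $u_i=u|_{\Gamma_i}$ satisfy $|u_i|\le C\|\nabla u\|_2$.

**(c) The strong maximum principle** [GT, Theorems 8.18 and 8.19]. If $0\le u\in H^1(D)$ and $-\Delta u\ge0$ weakly, then $u=0$ a.e. or $u>0$ a.e.

**(d) The Dirichlet estimate** [GT, Lemma 9.17]. If $u\in W^{2,p}(D)$ vanishes on $\partial D$, then $\|u\|_{W^{2,p}}\le C\|\Delta u\|_p$.

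Fix $\chi_1,\dots,\chi_N\in C^\infty(\bar D)$ with $\chi_i=1$ near $\Gamma_i$ and $\chi_i=0$ near the other boundary components. For $u\in X$ we have $u-\sum u_i\chi_i\in H_0^1(D)$. Applying (d) to this difference gives

$$\|u\|_{W^{2,p}}\le C\big(\|\Delta u\|_p+\|\nabla u\|_2\big)\qquad\text{for }u\in C^2(\bar D)\cap X.\tag{3}$$

## 3. Proof of the theorem

Write $\bar\omega=g(\bar\psi)$. All constants depend only on $D$, $p$, $g$ and $\bar\psi$.

### Step 1. Subtracting a constant makes (1) strict

Let $c(u)=\int Vu\big/\int V$, with $c(u)=0$ if $V\equiv0$. We claim that there is $\theta<1$ such that

$$\int V\big(u-c(u)\big)^2\le\theta\,\|\nabla u\|_2^2\qquad\text{for all }u\in X.\tag{4}$$

Every $u\in X$ is an $H^1$ limit of functions $\zeta+\sum u_i\chi_i$ with $\zeta\in C_c^\infty(D)$. These functions lie in $Y$, because their gradients vanish near $\partial D$. Hence $Q\ge0$ on $X$.

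By (b), the left side of (4) attains its maximum $\theta$ on the closed unit ball of $X$, say at $u$. If $\theta\ge1$, then

$$1\le\theta=\int Vu^2-c(u)^2\int V\le\int Vu^2\le\|\nabla u\|_2^2\le1.$$

Thus $\int Vu=0$, $\int Vu^2=1$ and $Q(u^+)+Q(u^-)=Q(u)=0$. Since $Q\ge0$ on $X$, the function $u^+$ minimizes $Q$, so $-\Delta u^+=Vu^+\ge0$ weakly. By (c), either $u\le0$ a.e. or $u>0$ a.e. In both cases $\int Vu=0$ forces $Vu=0$ a.e., contradicting $\int Vu^2=1$. This proves (4).

### Step 2. The Taylor remainder

We have $g'\ge0$ on the compact interval $\bar\psi(\bar D)$. Outside this interval, replace $g$ by its tangent lines at the endpoints. This changes neither $\bar\omega$ nor $V$. Now $g'$ is uniformly continuous on $\mathbb R$, and $0\le g'\le L$ for some $L>0$.

Let $G$ be a primitive of $g$, so that $G$ is convex. For $h\in C(\bar D)$ put

$$R(h)=\int\big[G(\bar\psi+h)-G(\bar\psi)-\bar\omega h\big].$$

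At each point the integrand equals $\frac12g'(\xi)h^2$ for some $\xi$ with $|\xi-\bar\psi|\le|h|$. In particular,

$$R(h)\le\tfrac L2\|h\|_2^2.\tag{5}$$

By Poincaré's inequality there is $K>0$ with $\|u-c(u)\|_2^2\le K\|\nabla u\|_2^2$ on $X$. By uniform continuity of $g'$ there is $r\in(0,1]$ such that

$$R(h)\le\frac12\int\Big(V+\frac{1-\theta}{2K}\Big)h^2\qquad\text{whenever }\|h\|_\infty\le2r.$$

Since $|c(u)|\le\|u\|_\infty$, it follows from (4) that

$$R\big(u-c(u)\big)\le\frac{1+\theta}{4}\|\nabla u\|_2^2\qquad\text{for }u\in X\cap C(\bar D)\text{ with }\|u\|_\infty\le r.\tag{6}$$

### Step 3. The basic inequality

Consider an Euler flow with stream function $\psi=\bar\psi+\varphi$ and $\delta:=\|\varphi(0)\|_{W^{2,p}}\le1$. Fix $t\ge0$, and write $\varphi=\varphi(t)$ and $\Phi=\Phi_t$. Since vorticity is transported,

$$-\Delta\varphi=\sigma+\rho,\qquad\text{where}\quad\sigma=\bar\omega\circ\Phi^{-1}-\bar\omega,\quad\rho=\big(\omega(0)-\bar\omega\big)\circ\Phi^{-1}.$$

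As $\Phi$ preserves area,

$$\|\sigma\|_\infty\le2\|\bar\omega\|_\infty,\qquad\|\rho\|_p=\|\Delta\varphi(0)\|_p\le C\delta.\tag{7}$$

We claim that

$$\boxed{\ \int\sigma h\le R(h)+\frac12\|\nabla\varphi\|_2^2+C\delta\qquad\text{for every }h\in C(\bar D).\ }\tag{8}$$

*Circulation.* The fluxes $b_i=\int_{\Gamma_i}\partial_n\varphi\,ds$, $0\le i\le N$, are conserved. The trace theorem at time $0$ therefore gives $|b_i|\le C\delta$. Suppose $u\in C^1(\bar D)$ equals a constant $u_i$ on each $\Gamma_i$, where $u_0$ need not be zero. Green's formula and (7) give

$$\Big|\int\nabla u\cdot\nabla\varphi-\int\sigma u\Big|=\Big|\int\rho u+\sum_{i=0}^Nu_ib_i\Big|\le C\delta\|u\|_\infty.\tag{9}$$

*Energy.* The quantity

$$\tfrac12\|\nabla\psi\|_2^2-\tfrac12\|\nabla\bar\psi\|_2^2=\int\nabla\bar\psi\cdot\nabla\varphi+\tfrac12\|\nabla\varphi\|_2^2$$

is conserved, and it is at least $-C\delta$ at time $0$. Using (9) with $u=\bar\psi$, we obtain

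$$-\int\sigma\bar\psi\le\tfrac12\|\nabla\varphi\|_2^2+C\delta.\tag{10}$$

*Convexity.* Put $f=\bar\psi+h$. Since $G$ is convex and $G'(\bar\psi)=\bar\omega$, we have pointwise

$$\bar\omega\,(f\circ\Phi-\bar\psi)\le G(f\circ\Phi)-G(\bar\psi).$$

Integrate this over $D$. Area preservation gives $\int\bar\omega\,(f\circ\Phi)=\int(\bar\omega+\sigma)f$ and $\int G(f\circ\Phi)=\int G(f)$. Hence

$$\int\sigma(\bar\psi+h)\le R(h).\tag{11}$$

Adding (10) and (11) proves (8).

### Step 4. Two test functions

Suppose that $\|\varphi\|_\infty\le r$ at the time $t$ under consideration.

First take $h=\varphi-c(\varphi)$. This function is constant on each $\Gamma_i$, and it satisfies $\nabla h=\nabla\varphi$ and $\|h\|_\infty\le2$. By (9), (8) and (6),

$$\|\nabla\varphi\|_2^2\le\int\sigma h+C\delta\le\Big(\frac{1+\theta}{4}+\frac12\Big)\|\nabla\varphi\|_2^2+C\delta.$$

Since $\theta<1$, this gives $\|\nabla\varphi\|_2^2\le C\delta$.

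Next take $h=\sigma/L$. By (8) and (5),

$$\frac1{2L}\|\sigma\|_2^2\le\frac12\|\nabla\varphi\|_2^2+C\delta\le C\delta.$$

It follows that $\|\sigma\|_p\le C\delta^\alpha$. For $p\le2$ this is Hölder's inequality. For $p>2$ it follows from (7) and $\|\sigma\|_p^p\le\|\sigma\|_\infty^{p-2}\|\sigma\|_2^2$.

Now (3) and (7) give $\|\varphi\|_{W^{2,p}}\le C(\|\sigma\|_p+\|\rho\|_p+\|\nabla\varphi\|_2)\le C\delta^\alpha$. We have shown, for every $t\ge0$, that

$$\|\varphi(t)\|_\infty\le r\quad\Longrightarrow\quad\|\varphi(t)\|_{W^{2,p}}\le C\delta^\alpha.\tag{12}$$

### Step 5. Continuity in time

The function $m(t)=\|\varphi(t)\|_\infty$ is continuous, because $\mathbf v$ is continuous on $[0,\infty)\times\bar D$ and $\psi=0$ on $\Gamma_0$. By (12) and the embedding $W^{2,p}(D)\hookrightarrow C(\bar D)$, we can choose $\delta_0\in(0,1]$ such that $\delta\le\delta_0$ implies

$$m(0)<r\qquad\text{and}\qquad m(t)\le r/2\ \text{ whenever }m(t)\le r.$$

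Then $m$ starts below $r$ and never equals $r$, so $m(t)<r$ for all $t\ge0$. Thus (12) applies at every time, which proves (2). $\qquad\blacksquare$

## 4. A further consequence

Hypothesis (1) was used only to prove (4). The estimate (2) therefore holds whenever $V\ge0$ and (4) holds with some $\theta<1$.

This also covers the stability criterion of [WWZ], which assumes $0\le V<\boldsymbol\Lambda_1$ on $\bar D$. Here, with $u_D$ denoting the mean of $u$ over $D$,

$$\boldsymbol\Lambda_1=\inf_{0\ne u\in X}\frac{\|\nabla u\|_2^2}{\|u-u_D\|_2^2}.$$

Indeed, $c(u)$ minimizes $c\mapsto\int V(u-c)^2$, so

$$\int V\big(u-c(u)\big)^2\le\int V(u-u_D)^2\le\frac{\max V}{\boldsymbol\Lambda_1}\|\nabla u\|_2^2.$$

Hence these flows also satisfy (2).
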